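\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{CorollaryA}{Corollary A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\def\RRR{\mathbb{R}}
\def\PPP{\mathbb{P}}
\def\EEE{\mathbb{E}}
\def\pp{\mathsf{p}}
\def\dist{\operatorname{dist}}
\def\id{\mathrm{id}}
\def\SL{\mathrm{SL}}

\title[Large deviations for entries and spectral radius]{Large deviations for the entries and the spectral radius of products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Products of nonnegative matrices, large deviations, spectral radius, $L^q$-spectrum, Bernoulli convolutions}
\subjclass{15B48, 60F10, 60B20, 28A80}

\begin{document}

\begin{abstract}
Let $P_n=A_1\cdots A_n$, where the $A_n$ are independent $d\times d$ matrices with a common finitely supported law. For matrices with nonnegative entries, Theorem~A gives a large deviation principle for the whole array $\frac1n\log P_n(i,j)$, along each residue class of some period. No positivity or irreducibility is required. The proof ranks the columns of $P_n$ by order of magnitude, as Olivier and Thomas did under a structural hypothesis; at the exponential scale such a ranking exists at most times without any hypothesis.

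We then settle two problems. The first is the existence of the limit defining the $L^q$-spectrum of a self-similar measure of finite type when $q<0$. We prove that it always exists, in particular for every Bernoulli convolution with a Pisot base. The second is Sert's conjecture, that the spectral radius obeys the same large deviation principle as the norm. We prove it for nonnegative matrices whose sum is primitive, and we disprove it in general: for every $d\ge16$ there is a finitely supported law, Zariski dense in $\SL_d(\RRR)$, for which the spectral radius obeys no large deviation principle at all.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Generalities}
Let $A(a)$, $a\in\Sigma$, be a finite family of $d\times d$ matrices, and put $A(w)=A(w_1)\cdots A(w_n)$ for a word $w=w_1\cdots w_n$. The letters of $\omega=\omega_1\omega_2\cdots$ are drawn independently with probabilities $p_a>0$, and $P_n=A(\omega_1\cdots\omega_n)$. The norm of $P_n$ is submultiplicative, which is the starting point for the study of its large deviations. The entries and the spectral radius $\rho(P_n)$ are not, and much less is known about them.

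For invertible matrices generating a Zariski dense semigroup in a semisimple group, Sert \cite{Ser19} proved a large deviation principle for the Cartan projection of $P_n$, that is, for the logarithms of its singular values. He conjectured \cite[\S6]{Ser19} that the Jordan projection, formed with the moduli of the eigenvalues, satisfies the same principle with the same rate function. Boulanger, Mathieu, Sert and Sisto \cite{BMSS23} confirmed this in rank one for finitely supported laws. For nonnegative matrices, Xiao, Grama and Liu \cite{XGL} obtained precise estimates for the entries and bounds for the spectral radius, under positivity assumptions. These assumptions exclude sparse and reducible families.

Such families cannot be avoided in the study of self-similar measures with overlaps. The limit defining the $L^q$-spectrum exists for $q\ge0$, by a theorem of Peres and Solomyak \cite{PS00}. For $q<0$ one has to count the \emph{small} entries of the products. Feng \cite{Fen05} treated the Bernoulli convolutions of the multinacci numbers, and in \cite{Fen09} he treated the restrictions of a measure of finite type to certain intervals, on which the matrices are irreducible; see also \cite{FL09,HHS}. The most general result on the measure itself is due to Rutar \cite{Rut21}. It assumes that a certain graph of matrices is \emph{decomposable}, a property which he checked for further examples, including three more Pisot numbers. He asked whether his hypotheses always hold. We prove that, for measures of finite type, the limit exists without them.

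Our starting point is the work of Olivier and Thomas \cite{OT}. Under their condition ${\bf (C)}$, the nonzero columns of $P_n$ fall into classes $J_1,\dots,J_H$, each one negligible with respect to the preceding one, and the classes at two different times are related by a monotone map \cite[Theorem~A and \S3.2]{OT}. We use this picture at the exponential scale. There, every product has such classes at most times (Lemma~\ref{cut}). If the same classes occur at two nearby times, monotonicity forces each class to be fed by itself (Lemma~\ref{persist}). The block of letters between these two times can then be repeated, with a predictable effect on all the entries, the negligible ones included. Repeating all the blocks turns an event at time $n$ into an event of the same exponential cost at any much later time of the same residue class.

Two related ideas should be mentioned. Pumping of factors, based on Simon's factorization forests, is used for min-plus automata by Colcombet and Daviaud \cite{CD13}. Dilating a favorable configuration in order to prove that a rate exists is the strategy of Basu, Ganguly and Sly \cite{BGS21} in first passage percolation.

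Section~\ref{background} fixes the notations and Section~\ref{proofA} contains the proof of Theorem~A. Some elementary examples are given in Section~\ref{examples}. Section~\ref{Lq} deals with self-similar measures. In Section~\ref{signed} we show that the repetition of blocks breaks down for matrices with entries of both signs, and this gives the counterexample to Sert's conjecture.

\subsection{Statement of Theorem~A}
Let $Z_n$ be random variables in a compact metric space, with $n$ ranging over an infinite set of integers. We put
$$
I^-(x)=-\lim_{\varepsilon\to0}\limsup_n\frac1n\log\PPP\big(Z_n\in B(x,\varepsilon)\big),
$$
and we define $I^+(x)\ge I^-(x)$ in the same way with $\liminf_n$. When these numbers are equal, we call them the \emph{rate} at $x$. The large deviation principle (LDP) holds if and only if the rate exists at every point \cite[Theorems~4.1.11 and 4.1.18]{DZ98}.

Suppose that the $A(a)$ are nonnegative. Fix $\kappa\ge1$ such that their nonzero entries are at least $e^{-\kappa}$ and their column sums are at most $e^{\kappa}$. The array
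$$
L_n=\Big(\frac1n\log P_n(i,j)\Big)_{1\le i,j\le d}
$$
belongs to the compact space $\mathcal X=(\{-\infty\}\sqcup[-\kappa,\kappa])^{d\times d}$, where $-\infty$ is an isolated point.

\begin{TheoremA}
For any finite family of nonnegative matrices there is an integer $\pp\ge1$, depending only on the positions of the zero entries, such that $(L_n)$ satisfies the LDP along each residue class modulo $\pp$.
\end{TheoremA}

\begin{CorollaryA}
(i) : The sequence $\frac1n\log\rho(P_n)$ satisfies the LDP along each residue class modulo $\pp$.

(ii) : If $\sum_aA(a)$ is primitive, then $\frac1n\log\rho(P_n)$ and $\frac1n\log\Vert P_n\Vert$ have a rate at every real number, along all the integers, and their rates are equal.
\end{CorollaryA}

\subsection{Statement of Theorems B and C}
Let $S_a$, $a\in\Sigma$, be contracting similarities of $\RRR^D$ with ratios $r_a$. Let $K$ be their attractor, assumed not to be a single point, and let $\mu=\sum_ap_a\,\mu\circ S_a^{-1}$ be the self-similar measure. The notations $S_u,r_u,p_u$ are extended multiplicatively to words, and $u^-$ is $u$ without its last letter. For $0<t<1$ put $\Lambda_t=\{v\;;\;r_v\le t<r_{v^-}\}$. For $t\ge1$, the set $\Lambda_t$ consists of the empty word. We say that $\mu$ is \emph{of finite type} if the set
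$$
\mathcal N=\big\{S_u^{-1}S_v\;;\;u\in\Sigma^*,\ v\in\Lambda_{r_u},\ S_uK\cap S_vK\ne\emptyset\big\}
$$
is finite. This class contains the equicontractive measures of finite type considered in \cite{Fen09}, and so all the Bernoulli convolutions, biased or not, whose base is a Pisot number \cite{NW01}. Put
$$
N_q(r)=\sup\sum\nolimits_i\mu\big(B(x_i,r)\big)^q,
$$
where the supremum is over the families of disjoint closed balls centered in $K$.

\begin{TheoremB}
If $\mu$ is of finite type, the limit $\tau(q)=\lim_{r\to0}\log N_q(r)/\log r$ exists for every real $q$.
\end{TheoremB}

\begin{TheoremC}
Let $d\ge16$. There exist a finitely supported law on $\SL_d(\RRR)$ whose support generates a Zariski dense semigroup, and numbers $\alpha>0$ and $0<\gamma'<\gamma$, such that:

(i) : $\PPP\big(\rho(P_n)=e^{\alpha n}\big)\ge\gamma^n$ when $4$ divides $n$;

(ii) : $\PPP\big(\rho(P_n)<e^{(\alpha+1)n}\big)\le\gamma'^{\,n}$ when $n$ is odd;

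(iii) : $\PPP\big(\Vert P_n\Vert<e^{(\alpha+1/2)n}\big)=O(\gamma'^{\,n})$ as $n\to+\infty$.
\end{TheoremC}

By (i) and (ii), $\frac1n\log\rho(P_n)$ has no rate at $\alpha$, so it satisfies no LDP. Neither does the normalized Jordan projection, since it is bounded and its first coordinate is $\frac1n\log\rho(P_n)$. By (i) and (iii), the conjecture is not saved by restricting $n$ to the multiples of $4$: along them, $I^-(\alpha)$ is strictly smaller for the spectral radius than for the norm.

We leave open Sert's conjecture in $\SL_d(\RRR)$ for $3\le d\le15$. Theorem~B does not cover the whole weak separation condition, nor all the systems with incommensurable ratios allowed in \cite{Rut21}.

\section{\bf Notations and background}\label{background}
In Sections~\ref{background}--\ref{Lq} all the matrices are nonnegative and $\Vert\cdot\Vert$ is the sum of the entries. The length of a word $v$ is $|v|$, and $p_*=\min_ap_a$. If $E$ is a set of words of the same length, $\PPP(E)=\sum_{w\in E}p_w$.

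\subsection{Logarithmic vectors}
The \emph{support} of $y\in(\RRR\cup\{-\infty\})^d$ is the set of $j$ with $y(j)>-\infty$. If $y$ and $y'$ have the same support, $\dist(y,y')$ is the maximum of $|y(j)-y'(j)|$ on it (and $0$ if it is empty). Otherwise $\dist(y,y')=+\infty$. Linear combinations of vectors with the same support are computed on that support. Words act on the right in two ways:
$$
(y\cdot v)(k)=\log\sum\nolimits_je^{y(j)}A(v)(j,k),\qquad
(y*v)(k)=\max\big\{y(j)\;;\;A(v)(j,k)>0\big\},
$$
with $\max\emptyset=-\infty$. For instance, the entries of $0\cdot v$ are the logarithms of the norms of the columns of $A(v)$.

\begin{lemma}\label{basic}
For any word $v$ and any $m\ge1$:

(a) : $\dist(y\cdot v,y'\cdot v)\le\dist(y,y')$;

(b) : $\dist(y\cdot v,y*v)\le\kappa|v|$;

(c) : $\dist\big((my)\cdot v,\,m(y\cdot v)\big)\le2m\kappa|v|$.
\end{lemma}

\begin{proof}[{\bf Proof}]
The map $y\mapsto y\cdot v$ is monotone and commutes with the addition of constants, which gives (a). The nonzero entries of $A(v)$ are at least $e^{-\kappa|v|}$ and its column sums are at most $e^{\kappa|v|}$, which gives (b). Part (c) follows from (b), because $(my)*v=m(y*v)$.
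\end{proof}

\subsection{Hierarchies}
\begin{definition}
A \emph{hierarchy} is an ordered list $\theta=(J_1,\dots,J_H)$, with $H\ge0$, of disjoint nonempty subsets of $\{1,\dots,d\}$. A \emph{$\theta$-staircase} is a vector with support $\bigcup_hJ_h$ which is constant on each $J_h$, the value being nonincreasing in $h$. A word $v$ \emph{respects} $\theta$ if $z*v=z$ for every $\theta$-staircase $z$.
\end{definition}

Thus $v$ respects $\theta$ if and only if, for every $h$,
\begin{equation}\label{respect}
\begin{array}{l}
j\in J_h\text{ and }A(v)(j,k)>0\ \Longrightarrow\ k\in J_1\cup\dots\cup J_h\;;\\[3pt]
k\in J_h\ \Longrightarrow\ A(v)(j,k)>0\text{ for some }j\in J_h.
\end{array}
\end{equation}
A concatenation of words respecting $\theta$ respects $\theta$. The number $\Theta$ of hierarchies is finite. Hence there is an integer $\pp\ge1$, depending only on the positions of the zeros, such that
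\begin{equation}\label{period}
\text{a hierarchy respected by a nonempty word is respected by a word of length }\pp.
\end{equation}

Let $0<2\eta\le\zeta$. We say that $y$ is \emph{$(\eta,\zeta)$-separated} if $|y(j)-y(k)|\notin(\eta,\zeta]$ for all $j,k$ in its support. The relation $|y(j)-y(k)|\le\eta$ is then an equivalence relation on the support. Its classes, listed by decreasing values of $y$, form \emph{the hierarchy of $y$}. We write $\bar y$ for the staircase equal to $\max_{J_h}y$ on $J_h$. Then $\dist(y,\bar y)\le\eta$, and the successive values of $\bar y$ differ by more than $\zeta$.

\section{\bf Proof of Theorem~A}\label{proofA}

\subsection{Preparatory lemmas}
The first lemma is the counterpart of the monotonicity argument in \cite[\S3.2]{OT}.

\begin{lemma}\label{persist}
Suppose that $y$ and $y'=y\cdot v$ are $(\eta,\zeta)$-separated with the same hierarchy $\theta$, and that $\zeta\ge\eta+2\kappa|v|$. Then $v$ respects $\theta$.
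\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\theta=(J_1,\dots,J_H)$, and let $\bar y_h$ be the value of $\bar y$ on $J_h$. For $k$ in the support of $y'$, let $\varphi(k)$ be the least $h$ such that $A(v)(j,k)>0$ for some $j\in J_h$. By Lemma~\ref{basic}~(b),
$$
\bar y_{\varphi(k)}-\eta-\kappa|v|\le y'(k)\le\bar y_{\varphi(k)}+\kappa|v|.
$$
So $\varphi(k)\ge\varphi(k')$ implies $y'(k)\le y'(k')+\zeta$. Now if $k\in J_h$ and $k'\in J_{h'}$ with $h<h'$, then $y'(k)>y'(k')+\zeta$, and therefore $\varphi(k)<\varphi(k')$. For any choice of $k_h\in J_h$, the map $h\mapsto\varphi(k_h)$ is thus strictly increasing from $\{1,\dots,H\}$ to itself, and so it is the identity. Hence $\varphi=h$ on $J_h$. Since $y$ and $y'$ have the same support, this gives (\ref{respect}).
\end{proof}

\begin{lemma}[Repetition lemma]\label{repeat}
Let $z,z'$ be $\theta$-staircases, where the successive values of $z$ differ by at least $2\kappa\ell$. Let $v_1,\dots,v_m$ be words of length at most $\ell$ which respect $\theta$ and satisfy $\dist(z\cdot v_i,z')\le c$. Then
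$$
\dist\big((mz)\cdot v_1\cdots v_m,\ mz'\big)\le m(c+1).
$$
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $v$ be one of the $v_i$, and let $k\in J_h$. By (\ref{respect}), only the indices $j\in J_h\cup\dots\cup J_H$ contribute to $\sum_je^{z(j)}A(v)(j,k)$. Those of $J_h$ contribute at least $e^{z(k)-\kappa\ell}$. The others contribute at most $e^{z(k)-2\kappa\ell}e^{\kappa\ell}$ in total. So $J_h$ provides at least half of the sum. For any $\theta$-staircase $s$, it follows that
$$
s(k)+(z\cdot v)(k)-\log2\le\big((z+s)\cdot v\big)(k)\le s(k)+(z\cdot v)(k).
$$
Hence $\dist\big((z+s)\cdot v,z'+s\big)\le c+1$. Put $\psi_i=(m-i)z+iz'$. Taking $s=(m-i)z+(i-1)z'$, we get $\dist(\psi_{i-1}\cdot v_i,\psi_i)\le c+1$ for $1\le i\le m$. These errors add up by Lemma~\ref{basic}~(a).
\end{proof}

Fix from now on $y_0\in\{0,-\infty\}^d$. Given a word $w$ of length $n$, we put $y_t=y_0\cdot w_1\cdots w_t$ for $0\le t\le n$. The finite entries of $y_t$ lie in $[-\kappa n,\kappa n]$.

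\begin{lemma}\label{cut}
For $0<\varepsilon<1/4$ there is a constant $B$ with the following property. For $n$ large and any $w\in\Sigma^n$, there exist integers $1\le\ell\le n$ and $k\le B$, and times $0\le s_1\le t_1<\dots<s_k\le t_k<n$, such that, with $\eta=\varepsilon\ell/\Theta$ and $\zeta=3\kappa\ell$:

(i) : $t_j-s_j\le\ell$, and $y_{s_j}$, $y_{t_j}$ are $(\eta,\zeta)$-separated with the same hierarchy $\theta_j$;

(ii) : $n-\sum_j(t_j-s_j)\le2\varepsilon n$ and $k\eta\le2\varepsilon n$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Fix integers $G\ge d^2/\varepsilon$ and $Q\ge3\kappa\Theta/\varepsilon$. For $n\ge Q^G$ and $1\le i\le G$, put $\ell_i=\lfloor n/Q^G\rfloor Q^i$. The $G$ intervals $(\varepsilon\ell_i/\Theta,\,3\kappa\ell_i]$ are disjoint. For each $t$, the differences $|y_t(j)-y_t(j')|$ meet at most $d^2$ of them. Hence, for some $\ell=\ell_i$, the vector $y_t$ is $(\eta,\zeta)$-separated for all but $\varepsilon n$ of the times $0\le t<n$. We call these times \emph{good}.

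Divide $\{0,\dots,n-1\}$ into at most $2n/\ell$ windows of at most $\ell$ consecutive integers. In each window, let $s$ be the first good time, and let $t$ be the last good time of the window with the same hierarchy as $s$. Then start again from the first good time after $t$ in the window, and so on. Each window yields at most $\Theta$ intervals $[s,t]$, because their hierarchies are distinct, and these intervals contain all its good times.

Altogether we obtain $k\le2\Theta n/\ell\le4\Theta Q^G=:B$ intervals, and $k\eta\le2\varepsilon n$. A time which belongs to no $[s_j,t_j)$ is either not good or one of the $t_j$. There are at most $\varepsilon n+B\le2\varepsilon n$ such times when $n$ is large.
\end{proof}

\begin{proposition}[Inflation]\label{inflation}
Put $C=1+2\log(\#\Sigma/p_*)$ and let $0<\varepsilon<1/4$. For $n$ large and any nonempty $E\subset\Sigma^n$, there exist $w\in E$ and sets $F_N\subset\Sigma^N$, defined for all large $N\equiv n\pmod\pp$, such that
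\begin{gather}
\dist\Big(\frac1N\,y_0\cdot w',\ \frac1n\,y_0\cdot w\Big)\le18\kappa\varepsilon\qquad\text{for all }w'\in F_N,\label{inf1}\\
\liminf_N\frac1N\log\PPP(F_N)\ge\frac1n\log\PPP(E)-C\varepsilon.\label{inf2}
\end{gather}
\end{proposition}

\begin{proof}[{\bf Proof}]
$\bullet$ \emph{Sorting the words.} Lemma~\ref{cut} writes each word of $E$ as $u_0v_1u_1\cdots v_ku_k$, where $v_j$ is the block between the times $s_j$ and $t_j$. We record the following data: the integer $\ell$, the times, the hierarchies $\theta_j$, the integer parts of the entries of the $y_{s_j}$ and $y_{t_j}$, and the words $u_j$. The number of possible data is at most $(\#\Sigma)^{2\varepsilon n}$ times a polynomial in $n$ depending on $\varepsilon$. For $n$ large, some set $E'\subset E$ of words with the same data therefore satisfies
$$
\PPP(E')\ge e^{-\varepsilon n}(\#\Sigma)^{-2\varepsilon n}\,\PPP(E).
$$
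Let $\mathcal V_j$ be the set of the $j$-th blocks of the words of $E'$. Then $\PPP(E')\le\prod_j\PPP(\mathcal V_j)$. By Lemma~\ref{persist}, the words of $\mathcal V_j$ respect $\theta_j$. Fix $w\in E'$, and let the vectors $y_t$ refer to $w$. They are within distance $1$ of those of any other word of $E'$ at the recorded times. So Lemma~\ref{basic}~(a) gives
\begin{equation}\label{block}
\dist(\bar y_{s_j}\cdot v,\ \bar y_{t_j})\le2\eta+2\qquad\text{for all }v\in\mathcal V_j.
\end{equation}

$\bullet$ \emph{Definition of $F_N$.} Put $U=\sum_j|u_j|\le2\varepsilon n$. Given a large $N\equiv n\pmod\pp$, choose $m\equiv1\pmod\pp$ with $mn\le N<(m+\pp)n$. The words of
$$
u_0\,\mathcal V_1^m\,u_1\cdots\mathcal V_k^m\,u_k
$$
have length $N-R$, where $R=N-mn+(m-1)U$. This number is a multiple of $\pp$, and $0\le R\le(m-1)U+\pp n$. Some block, say the $j_0$-th, is nonempty. By (\ref{period}), there is a word of length $R$ which respects $\theta_{j_0}$. We insert it just before $\mathcal V_{j_0}^m$, and call $F_N$ the resulting set. Then
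$$
\PPP(F_N)\ge p_*^{\,U+R}\,\PPP(E')^m\ge p_*^{\,2\varepsilon mn+\pp n}\,\PPP(E')^m,
$$
and (\ref{inf2}) follows since $mn/N\to1$.

$\bullet$ \emph{The entries.} Let $w'\in F_N$. We start from $my_0=y_0$, read $w'$, and compare the result with the vectors $my_t$. By Lemma~\ref{basic}~(a), the errors made at the various stages add up.

The words $u_j$ cause a total error of at most $2m\kappa U$, by Lemma~\ref{basic}~(c). For the $j$-th group of blocks, we replace $my_{s_j}$ by $m\bar y_{s_j}$, apply Lemma~\ref{repeat} with (\ref{block}), and replace $m\bar y_{t_j}$ by $my_{t_j}$. The error is at most $m(4\eta+3)$. The inserted word moves the staircase $m\bar y_{s_{j_0}}$ by at most $\kappa R$, by Lemma~\ref{basic}~(b). For $n\ge B/\varepsilon$ we obtain
$$
\dist(y_0\cdot w',\,my_n)\le2m\kappa U+mk(4\eta+3)+\kappa R\le17\kappa\varepsilon mn+\kappa\pp n.
$$
This gives (\ref{inf1}) for $N$ large.
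\end{proof}

\subsection{Proof of Theorem~A}
Replace each $A(a)$ by the block diagonal matrix made of $d$ copies of $A(a)$. Let $e^{y_0}$ be the row obtained by writing the $d$ rows of the identity matrix one after another. Then $y_0\cdot w$ lists the logarithms of all the entries of $A(w)$. We take the integer $\pp$ of this enlarged family.

Fix $x\in\mathcal X$ and a residue class modulo $\pp$. For large $n$ in the class, apply Proposition~\ref{inflation} to $E=\{\dist(L_n,x)<\varepsilon\}$, whenever this set is not empty. With $n$ and $N$ in the class, we get
$$
\liminf_N\frac1N\log\PPP\big(\dist(L_N,x)<19\kappa\varepsilon\big)\ge\limsup_n\frac1n\log\PPP\big(\dist(L_n,x)<\varepsilon\big)-C\varepsilon.
$$
Letting $\varepsilon\to0$ gives $I^+(x)\le I^-(x)$.\hfill\qed

\subsection{Proof of Corollary~A}
(i) : For $x\in\mathcal X$, let $\lambda(x)$ be the largest mean value of the $x(i,j)$ along a simple cycle of indices. This is a continuous function on $\mathcal X$, and
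$$
e^{n\lambda(L_n)}\le\rho(P_n)\le d\,e^{n\lambda(L_n)}.
$$
Indeed, the lower bound comes from the diagonal entries of the powers of $P_n$. For the upper bound, an entry of $P_n^m$ is a sum over at most $d^m$ paths, and each path splits into simple cycles and fewer than $d$ other edges. The contraction principle \cite[Theorem~4.2.1]{DZ98} now gives (i).

(ii) : We write $I_\rho^\pm$ and $I^\pm_{\rm n}$ for the quantities attached to the spectral radius and to the norm at a point $\alpha\in\RRR$. Fix $h$ such that $(\sum_aA(a))^h$ is positive. Let $A(w)(i,j)$ be the largest entry of $A(w)\ne0$. As in \cite{Fen09}, choose a word $v$ of length $h$ with $A(v)(j,i)>0$. Since $A(wv)(i,i)\le\rho(A(wv))\le\Vert A(wv)\Vert$, the number $\rho(A(wv))$ is comparable with $\Vert A(w)\Vert$, uniformly in $w$. Hence $I_\rho^-\le I_{\rm n}^-$ and $I_\rho^+\le I_{\rm n}^+$.

Conversely, let $n>1/\varepsilon$, and let $E$ be the set of the $w\in\Sigma^n$ with $|\frac1n\log\rho(A(w))-\alpha|<\varepsilon$. Suppose it is not empty. There is $E'\subset E$ on which the integer parts of the $\log A(w)(i,j)$ are constant, with $\PPP(E')\ge(2\kappa n+3)^{-d^2}\PPP(E)$. Fix $w\in E'$. Entry by entry,
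\begin{equation}\label{concat}
e^{-m}A(w)^m\le A(w')\le e^{m}A(w)^m\qquad\text{for all }w'\in(E')^m.
\end{equation}
The matrix $\sum_aA(a)$ has no zero row. So $w'$ can be extended by any number of letters less than $n$, while changing its norm by a factor bounded independently of $m$. By Gelfand's formula,
$$
\liminf_{N\to+\infty}\frac1N\log\PPP\Big(\Big|\frac1N\log\Vert P_N\Vert-\alpha\Big|<2\varepsilon\Big)\ge\frac1n\log\PPP(E').
$$
Thus $I_{\rm n}^+\le I_\rho^-$, and the four quantities are equal.\hfill\qed

\section{\bf Basic examples and applications}\label{examples}

\subsection{Example 1: the period is needed}
Take
$$
A(0)=\begin{pmatrix}0&2\\1/2&0\end{pmatrix},\qquad A(1)=\begin{pmatrix}0&1/2\\2&0\end{pmatrix},\qquad p_0=p_1=1/2.
$$
For odd $n$ one has $\rho(P_n)=1$. For even $n$, $\log_2\rho(P_n)$ is the absolute value of a simple random walk at time $n$.

\subsection{Example 2: why the negligible columns matter}
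Take
$$
A(0)=\begin{pmatrix}1&1&0\\0&2&0\\0&0&2\end{pmatrix},\qquad A(1)=\begin{pmatrix}0&0&1\\0&0&0\\0&0&2\end{pmatrix}.
$$
The first row of $A(0^n)$ is $(1,2^n-1,0)$, and that of $A(0^n1)$ is $(0,0,1)$. The last letter destroys the dominant entry, and the negligible one takes over. Repeating the whole word does not reproduce this small row, since the first row of $A((0^n1)^m)$ is $(0,0,2^{(m-1)(n+1)})$. But the block $0^n$ respects the hierarchy $(\{2\},\{1\})$, and the inflated word $0^{mn}1$ does reproduce it.

\subsection{Example 3: laws with infinite support}
Theorem~A and Corollary~A~(i) remain true for any law under which the nonzero entries lie in a fixed compact subset of $(0,+\infty)$. Indeed, round the logarithms of the entries to multiples of $\delta$. This gives a finitely supported law with the same $\pp$, and moves $L_n$ by at most $\delta$. The LDP for the rounded law shows that the upper exponential probability of $B(x,\varepsilon)$ for $L_n$ is at most the lower exponential probability of $B(x,\varepsilon+3\delta)$. Hence $I^+=I^-$.

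\section{\bf The $L^q$-spectrum of measures of finite type}\label{Lq}
The case $q\ge0$ of Theorem~B is in \cite{PS00}, so we fix $q<0$. We put $r_*=\min_ar_a$ and $r^*=\max_ar_a$, and we write $r_g$ for the ratio of a similarity $g$.

\subsection{The matrices}
For $g,g'\in\mathcal N$ and $a\in\Sigma$, define
$$
A(a)(g,g')=\sum\big\{p_z\;;\;z\in\Lambda_{r_a/r_g},\ S_a^{-1}gS_z=g'\big\}.
$$
Each word of $\Lambda_{r_{ua}}$ can be written in a unique way as $vz$, with $v\in\Lambda_{r_u}$ and $z\in\Lambda_{r_a/r_g}$, where $g=S_u^{-1}S_v$. If $S_{vz}K$ meets $S_{ua}K$, then $S_vK$ meets $S_uK$. By induction on $|u|$,
$$
A(u)(\id,g)=\sum\big\{p_v\;;\;v\in\Lambda_{r_u},\ S_u^{-1}S_v=g\big\}\qquad(g\in\mathcal N).
$$
In particular, the numbers
$$
\nu(u)=\sum\nolimits_gA(u)(\id,g),\qquad\nu_0(u)=A(u)(\id,\id)=\sum\{p_v\;;\;S_v=S_u\}
$$
lie in $(0,1]$ and depend only on the map $S_u$. Summing over the \emph{distinct} maps $S_u$ with $r_u\ge t$, we define
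\begin{equation}\label{Z}
Z(t)=\sum_{S_u\,:\,r_u\ge t}\nu(u)^q=\sum_{u\,:\,r_u\ge t}p_u\,\frac{\nu(u)^q}{\nu_0(u)}.
\end{equation}

\begin{lemma}\label{geometry}
There are positive constants $c,c',c''$ such that, for $0<t\le1$,
$$
N_q(ct)\le Z(r_*t)\qquad\text{and}\qquad Z(t)\le c'\log(2/t)\,N_q(c''t).
$$
\end{lemma}

\begin{proof}[{\bf Proof}]
We claim that there is $\delta>0$ such that, for $v\in\Lambda_{r_u}$, the sets $S_uK$ and $S_vK$ either meet or are at distance more than $\delta r_u$. Suppose they are disjoint. For each prefix $u'$ of $u$, let $v'$ be the prefix of $v$ in $\Lambda_{r_{u'}}$, and take the shortest $u'$ for which $S_{u'}K\cap S_{v'}K=\emptyset$. Then $S_{u'}^{-1}S_{v'}$ is one of the finitely many maps $S_a^{-1}gS_z$ with $g\in\mathcal N$ and $z\in\Lambda_{r_a/r_g}$. So the distance exceeds $\delta r_{u'}\ge\delta r_u$ for a fixed $\delta$, as claimed. With $c=2\operatorname{diam}K$, it follows that
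\begin{equation}\label{balls}
\mu\big(B(x,\delta r_u)\big)\le\nu(u)\le\mu\big(B(x,cr_u)\big)\qquad(x\in S_uK).
\end{equation}

Given disjoint balls $B(x_i,ct)$ centered in $K$, choose $u_i\in\Lambda_t$ with $x_i\in S_{u_i}K$. The maps $S_{u_i}$ are distinct, and $\mu(B(x_i,ct))^q\le\nu(u_i)^q$ by (\ref{balls}). This proves the first inequality.

Now let $t\le s\le1$. For each of the distinct maps $S_u$ with $u\in\Lambda_s$, choose a point $x_u\in S_uK$. A set of diameter at most $\delta r_*s$ contains $x_u$ for at most $\#\mathcal N$ of these maps. To see this, take among them a word $u$ of largest ratio. The other words belong to $\Lambda_{r_u}$, and their pieces meet $S_uK$ by the claim.

The maps can therefore be divided into a bounded number of families, in each of which the points $x_u$ are more than $\delta r_*s$ apart. With $c''=\delta r_*/2$, the balls $B(x_u,c''t)$ of one family are disjoint. By (\ref{balls}), the sum of the $\nu(u)^q$ over this family is at most $N_q(c''t)$. Finally, every word with $r_u\ge t$ belongs to $\Lambda_s$ for some $s\ge t$ of the form $(r^*)^k$, and there are $O(\log(2/t))$ such values of $s$.
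\end{proof}

\subsection{Proof of Theorem~B}
By Lemma~\ref{geometry}, it is enough to show that $\log Z(t)/\log(1/t)$ converges. Add to each $A(a)$ a diagonal $1\times1$ block equal to $r_a$, with index $\circ$, and apply Theorem~A. Let $I_1,\dots,I_\pp$ be the rate functions of the residue classes, and let $\mathcal X_0$ be the closure of the set of all possible values of the $L_n$. The functions
$$
\Phi(x)=q\max_{g\in\mathcal N}x(\id,g)-x(\id,\id),\qquad\chi(x)=-x(\circ,\circ)
$$
are finite and continuous on $\mathcal X_0$, with $\Phi\ge0$ and $\chi\ge\log(1/r^*)>0$. For $u=\omega_1\cdots\omega_n$, one has
$$
\nu(u)^q/\nu_0(u)=e^{n\Phi(L_n)+O(1)}\qquad\text{and}\qquad r_u=e^{-n\chi(L_n)}.
$$
Put
$$
\sigma=\max_{1\le i\le\pp}\ \sup_{x\in\mathcal X_0}\frac{\Phi(x)-I_i(x)}{\chi(x)}.
$$
This number is finite, and it is nonnegative because each $I_i$ vanishes somewhere.

Let $s>\sigma$. By Varadhan's lemma \cite[Theorem~4.3.1]{DZ98}, applied in each residue class, $\EEE\,e^{n(\Phi-s\chi)(L_n)}$ decreases exponentially. By (\ref{Z}),
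$$
Z(t)\le t^{-s}\sum_up_u\,r_u^s\,\frac{\nu(u)^q}{\nu_0(u)}=O(t^{-s}).
$$

Conversely, fix $i$ and $x$ with $I_i(x)<+\infty$, and fix $\varepsilon>0$. For small $t$, let $n$ be the largest integer of the $i$-th class such that $e^{-n(\chi(x)+\varepsilon)}\ge t$. Keep in (\ref{Z}) only the words of length $n$ for which $\dist(L_n,x)<\varepsilon$. The lower bound in the LDP gives
$$
\liminf_{t\to0}\frac{\log Z(t)}{\log(1/t)}\ge\frac{\Phi(x)-I_i(x)-(1+|q|)\varepsilon}{\chi(x)+\varepsilon}.
$$
Hence the limit exists and equals $\sigma$, and $\tau(q)=-\sigma$.\hfill\qed

\section{\bf Matrices with signs: proof of Theorem~C}\label{signed}
For nonnegative matrices, (\ref{concat}) allows one to concatenate different words whose entries have the same sizes. With signs, a small spectral radius may be due to an exact cancellation between the end of a word and its beginning, which is lost when two different words are concatenated. We exploit this in a product of four free groups. This section does not depend on Theorem~A. From now on $\Vert\cdot\Vert$ is the Euclidean (operator) norm and $^\star$ denotes transposition.

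\subsection{Products of matrices close to rank one}
The following estimate is a version of the classical ping-pong argument. It plays the role of the rank one approximation of \cite[\S5]{OT}.

\begin{lemma}\label{rankone}
Let $0<c\le1$ and $G_j=X_jY_j^\star+E_j$ for $1\le j\le s$, where $\Vert X_j\Vert=1$ and $\Vert E_j\Vert\le c^2/6$. Suppose that $Y_0,\dots,Y_s$ have norm at most $1$, and that $|Y_{j-1}^\star X_j|\ge c$ for $1\le j\le s$. If $V$ is a unit vector with $|Y_s^\star V|\ge c/2$, then $V'=G_1\cdots G_sV$ satisfies
$$
\Vert V'\Vert\ge(c/3)^s\qquad\text{and}\qquad|Y_0^\star V'|\ge(c/2)\Vert V'\Vert.
$$
\end{lemma}

\begin{proof}[{\bf Proof}]
By induction it is enough to treat $s=1$. Put $\lambda=|Y_1^\star V|\ge c/2$. Then $c/3\le\lambda-c^2/6\le\Vert V'\Vert\le\lambda+c^2/6$, and
$$
|Y_0^\star V'|\ge c\lambda-c^2/6\ge(c/2)(\lambda+c^2/6).\qedhere
$$
\end{proof}

Put $M=38^8$, and let $F$ be the free group on $x_1,\dots,x_M,y$. To these generators $g$ we attach unit vectors $X_g\in\RRR^2$ with distinct angles in $(0,\pi/2)$, and we let $X_{g^{-1}}$ be a unit vector orthogonal to $X_g$. There is $c\in(0,1]$ such that $|X_g^\star X_{g'}|\ge c$ whenever $g,g'$ are generators or inverses of generators and $g'\ne g^{-1}$. Put
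$$
c_1=(c^2/6)^4,\qquad C=\log(3/c_1),\qquad T=9C+4,
$$
so that $2e^{-2T}\le c_1^2/6\le c^2/6$. We define a representation $\pi:F\to\SL_2(\RRR)$ on the generators and their inverses by the symmetric matrices
$$
\pi(g)=e^TX_gX_g^\star+e^{-T}X_{g^{-1}}X_{g^{-1}}^\star.
$$

\begin{lemma}\label{schottky}
Let $g\in F$ have reduced length $|g|$ and cyclically reduced length $|g|_\circ$. Then
$$
\Vert\pi(g)\Vert\ge e^{(T-C)|g|}\qquad\text{and}\qquad\rho(\pi(g))\ge e^{(T-C)|g|_\circ}.
$$
If $y^{-1}$ does not occur in the reduced word $g$, then $|X_y^\star\pi(g)X_y|\ge(c^2/6)\Vert\pi(g)\Vert$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We may assume that $g=g_1\cdots g_s$ is reduced and nonempty. Lemma~\ref{rankone} applies to $G_j=e^{-T}\pi(g_j)$. With $Y_0=X_{g_1}$ and $V=X_{g_s}$, it gives the first bound. The second follows by applying the first to the powers of a cyclically reduced conjugate of $g$.

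If $y^{-1}$ does not occur, we may take $Y_0=V=X_y$, and we get $|X_y^\star\pi(g)X_y|\ge(c/2)\Vert\pi(g)X_y\Vert$. Let $W_1,W_2$ be an orthonormal basis with $|X_{g_1}^\star W_i|=1/\sqrt2$. The transpose $\pi(g)^\star$ is the image of the reversed word. Applying Lemma~\ref{rankone} to it, with $Y_0=X_y$ and $V=W_i$, we obtain
$$
\Vert\pi(g)X_y\Vert\ge\max_i|X_y^\star\pi(g)^\star W_i|\ge\frac c2\max_i\Vert\pi(g)^\star W_i\Vert\ge\frac{c}{2\sqrt2}\Vert\pi(g)\Vert.
$$
Since $4\sqrt2<6$, the last assertion follows.
\end{proof}

\subsection{The law}
The alphabet $\Sigma$ consists of the pairs $(i,u)\in\mathbb Z/4\mathbb Z\times\{1,\dots,M\}$ and of one more letter $*$. We call $i$ the \emph{type} and $u$ the \emph{label} of $(i,u)$. All the letters have probability $p=1/(4M+1)$. For $i\in\mathbb Z/4\mathbb Z$, define a morphism $\phi_i:\Sigma^*\to F$ by
$$
\phi_i(i,u)=x_u,\qquad\phi_i(i+1,u)=x_u^{-1},\qquad\phi_i(a)=y\quad\text{for every other letter }a.
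$$
To a letter $a\ne*$ we attach the matrix
$$
A(a)=\Big(\bigotimes\nolimits_{i=0}^3\pi(\phi_i(a))\Big)\oplus\mathrm{Id}_{d-16}\in\SL_d(\RRR).
$$

The letter $*$ serves to make the law Zariski dense. Put $X=X_y^{\otimes4}\oplus0$ and
$$
O=\big\{H\in\SL_d(\RRR)\;;\;\Vert e^{-4T}H-XX^\star\Vert<2e^{-2T}\big\}.
$$
This open set contains $\pi(y)^{\otimes4}\oplus\mathrm{Id}$, which has infinite order. Among the finite subsets of $O$ containing this matrix, choose $\mathcal H$ such that the Zariski closure $G$ of the group it generates has maximal dimension. Adding an element of $O$ to $\mathcal H$ does not change the identity component $G^0$. Hence $G^0$ is normalized by $O$, and so by $\SL_d$. Being nontrivial, it equals $\SL_d$. The Zariski closure of a semigroup of invertible matrices is a group, so $\mathcal H$ generates a Zariski dense semigroup.

At each occurrence of $*$, we draw a matrix independently and uniformly in $\mathcal H$. This defines the law. We write $A(w)$ for any of the products which can be obtained from the word $w$.

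\begin{lemma}\label{lower}
Put $\ell(w)=\sum_i|\phi_i(w)|_\circ$. Then $\rho(A(w))\ge e^{(T-C)\ell(w)}$ for every word $w$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Both the norm and the spectral radius are multiplicative under tensor products. So Lemma~\ref{schottky} gives the result when $*$ does not occur in $w$. Otherwise we may assume, after a cyclic permutation, that $w=*v_1*v_2\cdots*v_s$, where $*$ does not occur in the $v_j$. The letter $y^{-1}$ never appears, and so $\ell(w)=4s+\sum_{i,j}|\phi_i(v_j)|$. By Lemma~\ref{schottky},
$$
\Vert A(v_j)\Vert\ge e^{(T-C)\sum_i|\phi_i(v_j)|}\qquad\text{and}\qquad|X^\star A(v_j)X|\ge c_1\Vert A(v_j)\Vert.
$$
Let $H_j\in\mathcal H$ be the matrix drawn at the $j$-th occurrence of $*$. Then
$$
G_j=e^{-4T}H_jA(v_j)/\Vert A(v_j)\Vert=XY_j^\star+E_j,
$$
with $\Vert Y_j\Vert\le1$, $|Y_j^\star X|\ge c_1$ and $\Vert E_j\Vert\le c_1^2/6$. We apply Lemma~\ref{rankone}, with the constant $c_1$ and $Y_0=V=X$, to the powers of $G_1\cdots G_s$. It gives $\rho(G_1\cdots G_s)\ge e^{-Cs}$, and the lemma follows.
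\end{proof}

\subsection{The graph of cancellations}
Write the $n$ letters of a word $w$ around a circle. For each $i$, reduce the circular word $\phi_i(w)$ by deleting adjacent inverse letters one pair at a time, according to some fixed rule. Each deleted pair consists of two letters of types $i$ and $i+1$ with the same label. We join their positions by an \emph{$i$-edge}, drawn along an arc of the circle whose interior letters have already been deleted. Thus:
\begin{equation}\label{arc}
\begin{array}{l}
\text{the positions inside an $i$-edge are matched in pairs by $i$-edges contained in it;}\\
\text{so they carry only letters of types $i$ and $i+1$, in equal numbers.}
\end{array}
\end{equation}
Let $\Gamma(w)$ be the graph formed by the $n$ positions and the edges for all four values of $i$. A position of type $i$ lies on at most one $i$-edge, at most one $(i-1)$-edge, and no other edge. The positions of $*$ are isolated.

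\begin{lemma}\label{forest}
If $n$ is odd, or if $*$ occurs in $w$, then $\Gamma(w)$ has no cycle.
\end{lemma}

\begin{proof}[{\bf Proof}]
Consider a position of type $i$ which lies on two edges. Their other ends have types $i+1$ and $i-1$. These edges leave the position in opposite directions. Otherwise one of them would contain the other end of the second in its interior. But by (\ref{arc}), an $i$-edge contains no letter of type $i-1$, and an $(i-1)$-edge contains no letter of type $i+1$.

A cycle of $\Gamma(w)$ therefore turns around the circle in a constant direction, and passes over every position the same number $j\ge1$ of times. By (\ref{arc}), $*$ cannot occur in $w$. Give the sign $(-1)^i$ to the letters of type $i$. The signs inside each edge add up to zero, again by (\ref{arc}). The signs of the vertices alternate along the cycle, so they also add up to zero. Hence $j$ times the sum of the signs of all the letters of $w$ is zero, and $n$ is even.
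\end{proof}

\begin{lemma}\label{count}
At most $37^nM^{n/8}$ words of length $n$ have a graph with at most $n/8$ connected components.
\end{lemma}

\begin{proof}[{\bf Proof}]
For each position, record either the letter $*$, or the following data: its type $i$ and, for each of its two possible edges, whether this edge is absent, leaves clockwise or leaves counterclockwise. There are $1+4\cdot3^2=37$ possibilities. By (\ref{arc}), this record determines $\Gamma(w)$, in the same way as one matches parentheses. The labels are constant on each component.
\end{proof}

\subsection{Proof of Theorem~C}
Put
$$
\alpha=2T,\qquad\gamma=pM^{1/4},\qquad\gamma'=37pM^{1/8}=\tfrac{37}{38}\gamma.
$$

(i) : Let $n=4l$. For any labels $u_1,\dots,u_l$, consider
$$
w=(0,u_1)\cdots(0,u_l)\ (1,u_l)\cdots(1,u_1)\ (2,u_1)\cdots(2,u_l)\ (3,u_l)\cdots(3,u_1).
$$
Then $\phi_0(w)=\phi_1(w)=\phi_2(w)=y^{2l}$, and $\phi_3(w)=g^{-1}y^{2l}g$ with $g=x_{u_l}\cdots x_{u_1}$. Hence $\rho(A(w))=e^{8lT}=e^{\alpha n}$. These $M^l$ words have total probability $\gamma^n$.

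(ii) : Let $w$ be a word of length $n$, where $n$ is odd or $*$ occurs in $w$. Let $k$ be the number of components of $\Gamma(w)$. By Lemma~\ref{forest}, this graph has $n-k$ edges. Each edge deletes two of the $4n$ letters of the words $\phi_i(w)$, so $\ell(w)=2n+2k$. If $\rho(A(w))<e^{(\alpha+1)n}$, Lemma~\ref{lower} gives
$$
(T-C)(2n+2k)<(2T+1)n.
$$
Since $T-C=4(2C+1)$, this means $k<n/8$. By Lemma~\ref{count},
\begin{equation}\label{final}
\PPP\big(\rho(P_n)<e^{(\alpha+1)n},\text{ and $n$ is odd or $*$ occurs in }\omega_1\cdots\omega_n\big)\le\gamma'^{\,n}.
\end{equation}
This proves (ii).

(iii) : Let $n$ be large. If $\Vert P_n\Vert<e^{(\alpha+1/2)n}$ and $\omega_{n+1}=*$, then $\rho(P_{n+1})<e^{(\alpha+1)(n+1)}$. By independence and (\ref{final}),
$$
p\,\PPP\big(\Vert P_n\Vert<e^{(\alpha+1/2)n}\big)\le\gamma'^{\,n+1}.
$$
The proof of Theorem~C is complete.\hfill\qed

\end{document}
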